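# Mirror Jacobi fields: a short proof of the Verdiani–Ziller concavity and rigidity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** At every time where it is defined, a virtual Jacobi field has the same value as a true Jacobi field of the given Lagrangian family, and the opposite derivative. This follows from a dimension count, which also works at singular times. We use it to give short proofs of the Verdiani–Ziller concavity theorem, its volume version, and the resulting obstruction to analytic nonnegative curvature in cohomogeneity one. We also show that the obstruction needs one additional exception.

## 1. Statements

Let $c$ be a unit speed geodesic in $M^{n+1}$, defined on an open interval. Put $R=R(\cdot,\dot c)\dot c$, and identify the spaces $\dot c(t)^\perp$ with one Euclidean space $E$ by parallel transport. A *Lagrange tensor* is a family of linear maps $A=A_t:E\to E$ with
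$$A''+RA=0,\qquad A'^*A=A^*A',\qquad \ker A\cap\ker A'=0. \tag{1}$$
A time is *regular* if $A_t$ is invertible, and *singular* otherwise. At regular times, the second condition says that $S=A'A^{-1}$ is symmetric.

For $v\neq0$, define at regular times the *virtual Jacobi field* $Z_v$ and the function $g_v$ by
$$A^*Z_v=v,\qquad g_v=|v|^2/|Z_v|. \tag{2}$$

The main theorem of Verdiani and Ziller [VZ] is the following.

**Theorem A.** Write $Z=Z_v$ and $g=g_v$.

(a) We have $g\le|Av|$, and at regular times
$$\frac{g''}{g}=-\sec(\dot c,Z)-3\frac{|SZ|^2}{|Z|^2}\sin^2\angle(SZ,Z).$$

(b) The function $g$ extends continuously to all times. If $v\perp\ker A_s$, it is smooth and positive at $s$. Otherwise it vanishes at $s$ and is not differentiable there.

(c) If $R\ge0$ (resp. $R>0$), then $g$ is concave (resp. strictly concave) on every interval where it is positive. If $R\ge0$ and $g$ is constant, then $Z$ is a parallel Jacobi field of the form $Ax$. If moreover $A_{t_0}=\mathrm{Id}$, then $Z=Av$.

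For a subspace $W\subset E$ with orthonormal basis $v_1,\dots,v_p$, put
$$\Gamma=(\langle Z_{v_i},Z_{v_j}\rangle),\qquad g_W=(\det\Gamma)^{-1/2p}.$$
Call $R$ *$p$-nonnegative* (resp. *$p$-positive*) if $\sum_{i=1}^p\langle Ru_i,u_i\rangle\ge0$ (resp. $>0$) for all orthonormal $u_1,\dots,u_p$.

**Theorem B.**

(a) If $R$ is $p$-nonnegative (resp. $p$-positive), then $g_W$ is concave (resp. strictly concave) on every interval where it is positive.

(b) Theorem A(b) holds with $W$ in place of $v$.

(c) If $R$ is $p$-nonnegative and $g_W$ is constant, then $Z_v$ is a parallel Jacobi field for every $v\in W$.

For the principal application, let $G=S^3\times S^3$. Let $Q_{(p_-,q_-),(p_+,q_+)}$ be the cohomogeneity one $G$-manifold with isotropy groups
$$H=\{(\pm1,\pm1),(\pm i,\pm i)\},$$
$$K^-=\{(e^{ip_-\theta},e^{iq_-\theta})\}H,\qquad K^+=\{(e^{jp_+\theta},e^{jq_+\theta})\}H.$$
Here both pairs are coprime, $p_-\equiv q_-\equiv p_+\equiv1\pmod 4$, and $q_+$ is even. Grove and Ziller [GZ] proved that every compact cohomogeneity one manifold with singular orbits of codimension two has a smooth invariant metric with $\sec\ge0$. As noted in [VZ], this applies to all these manifolds.

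**Theorem C.** The manifold $Q_{(p_-,q_-),(p_+,q_+)}$ has no invariant analytic metric with $\sec\ge0$, and no invariant metric with $\sec>0$, unless

(i) $p_-=q_-=1$ and $\big||p_+|-|q_+|\big|=1$, or

(ii) $p_-=1$ and $q_+=0$.

In particular, the candidate $R^7=Q_{(-3,1),(1,2)}$ of [GWZ] has no invariant metric of positive curvature.

Up to automorphisms of $G$, case (i) is the family $Q_\ell=Q_{(1,1),(\ell,\ell+1)}$, $\ell\ge0$. This is the only exception listed in [VZ, Theorem C], although $q_+=0$ is allowed there. **Exception (ii) is necessary.** Section 6 constructs invariant analytic metrics with $\sec\ge0$ on all the manifolds in (ii). Thus we prove the original assertion in every case where it is true. Statements and numbering from [VZ] refer to its arXiv version.

### Previous work

The simplest complete proofs I know are those of [VZ]. Their rigidity criterion is used again in [VZ2].

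Convexity of the inverse metric along a normal geodesic is due to Grove, Wilking and Ziller; see [Z, §2]. The equation in Theorem A is also the rank one case of Wilking's transverse Jacobi equation [W], whose rigidity consequences were extended by Gumaer and Wilhelm [GuW]. That route first requires the transverse equation, which we do not assume. Sperança [S] studies fields characterized, as in (2), by constant pairings.

### What is new

The proofs are organized around the mirror lemma (Lemma 2). At regular times it is the identity $Z'=-SZ$ of [VZ]. At a singular base point, [VZ] obtain a version of it from a normal form, an asymptotic expansion and several limits. We prove it at all times at once by counting dimensions. This leads to the following simplifications.

| In [VZ] | Here |
|---|---|
| Asymptotic cofactor expansion (1.8) | An exact formula in a dual frame |
| Riccati equation and differentiation of $A^{-1}$ (1.9, 2.2) | The product rule for a pairing with the mirror field |
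| Normal form and limits at singular times (1.4, 1.12) | Not needed |
| Four-condition criterion for parallel fields (3.2) | Not needed |
| Verification of that criterion by Schur's lemma and Weyl group tables (4.1, 4.2) | Three explicit vectors, independent of the metric |

Several ingredients are borrowed. The frame in Lemma 1 is standard [W], and its independence is also used in [VZ]. Computation (5) is modelled on Wilking's. The strategy for Theorem C, using isotropy weights to force two critical points of a concave function, is that of [VZ]. No result of [VZ] or [W] is assumed.

## 2. Two lemmas

**Lemma 1.** Singular times are isolated. If $v\perp\ker A_s$, then $Z_v$ extends smoothly across $s$. Otherwise $(t-s)Z_v$ extends smoothly, with nonzero value at $s$.

*Proof.* Choose a basis $x_1,\dots,x_n$ whose first $d$ members span $\ker A_s$. The fields
$$F_i=\frac{Ax_i}{t-s}\quad(i\le d),\qquad F_i=Ax_i\quad(i>d)$$
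are smooth, and $F_i(s)=A_s'x_i$ for $i\le d$. By (1) and the choice of basis, each group is independent at $s$, and the two groups are orthogonal there. So the $F_i$ form a frame near $s$, and nearby times $t\ne s$ are regular. In the dual frame $F^i$, equation (2) reads
$$Z_v=\sum_{i\le d}\frac{\langle v,x_i\rangle}{t-s}F^i+\sum_{i>d}\langle v,x_i\rangle F^i.\qquad\square$$

The smooth extension still satisfies $A^*Z_v=v$, so it never vanishes.

**Lemma 2 (mirror lemma).** Suppose $v\perp\ker A_s$. There is a Jacobi field $J=Ax$, the *mirror of $Z=Z_v$ at $s$*, such that
$$J(s)=Z(s),\qquad J'(s)=-Z'(s). \tag{3}$$
If $Z$ is parallel on an interval around $s$, then $Z=J$ on that interval.

*Proof.* The map $(y,y')\mapsto A_s'^*y-A_s^*y'$ from $E\oplus E$ to $E$ is onto, because its adjoint is injective by (1). Its kernel therefore has dimension $n$. By (1), the kernel contains the $n$-dimensional space $\{(A_sx,A'_sx):x\in E\}$, so it equals that space. Differentiating $A^*Z=v$ shows that $(Z(s),-Z'(s))$ lies in the kernel. This proves (3).

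If $Z'=0$, differentiating $A^*Z=v$ twice gives $A^*RZ=0$. Regular times are dense, so $RZ=0$. Thus $Z$ is a Jacobi field with the same initial data as $J$. $\square$

## 3. Proof of Theorem A

Part (b) follows from Lemma 1: near $s$, the function $g$ is either smooth and positive, or $|t-s|$ times such a function.

Where $g>0$, put $e=Z/|Z|$. By (2), the $e$-component of every field $Ax$ is a constant multiple of $g$:
$$\langle Ax,e\rangle=\frac{\langle x,v\rangle}{|v|^2}\,g. \tag{4}$$
Taking $x=v$ gives $g\le|Av|$.

Fix any time $s$ with $g(s)>0$, regular or singular. Let $J$ be the mirror of $Z$ at $s$, divided by $|Z(s)|$. At $s$ we have $J=e$, and the component of $J'$ orthogonal to $e$ is $-e'$. By (4), $\langle J,e\rangle=g/g(s)$ near $s$. Since $\langle e,e'\rangle=0$ and $\langle e,e''\rangle=-|e'|^2$, the product rule gives, at $s$,
$$\frac{g''}{g}=\langle J'',e\rangle+2\langle J',e'\rangle+\langle J,e''\rangle=-\langle Re,e\rangle-3|e'|^2. \tag{5}$$

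At a regular time, (3) gives $Z'=-SZ$, so $|e'|=\frac{|SZ|}{|Z|}\sin\angle(SZ,Z)$. This proves (a).

Equation (5) also gives both concavity statements in (c). If $R\ge0$ and $g$ is constant, then $|Z|$ is constant and (5) forces $e'=0$. So $Z$ is parallel, and $Z=Ax$ by Lemma 2. If $A_{t_0}=\mathrm{Id}$, then $x=Z(t_0)=v$. $\square$

## 4. Proof of Theorem B

Write $Z_i=Z_{v_i}$. If $W\perp\ker A_s$, the $Z_i$ are smooth at $s$. They are independent because $A^*Z_i=v_i$, so $g_W$ is smooth and positive there.

Otherwise, Lemma 1 shows that the trace of $\Gamma$, and hence its largest eigenvalue, is comparable to $|t-s|^{-2}$. All eigenvalues are at least $\|A\|^{-2}$ by (2). Hence
$$C^{-1}|t-s|\le g_W\le C|t-s|^{1/p}$$
near $s$, for some $C>0$. This proves (b).

Now fix $s$ with $g_W(s)>0$. Changing the basis of $W$ multiplies $\det\Gamma$ by a positive constant, so we may assume that the $Z_i(s)$ are orthonormal. At $s$, put
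$$T_{ij}=\langle Z_i',Z_j\rangle,\qquad \rho=\sum\langle RZ_i,Z_i\rangle,\qquad \sigma=\sum|Z_i'|^2.$$
With $|T|^2=\sum T_{ij}^2$, we have $(\operatorname{tr}T)^2/p\le|T|^2\le\sigma$.

Let $J_i$ be the mirror of $Z_i$ at $s$. The pairings $\langle Z_i,J_j\rangle$ are constant. Differentiating once shows that $T$ is symmetric. Differentiating twice gives
$$\langle Z_i'',Z_i\rangle=\langle RZ_i,Z_i\rangle+2|Z_i'|^2.$$
Thus $\Gamma=\mathrm{Id}$, $\Gamma'=2T$ and $\operatorname{tr}\Gamma''=2\rho+6\sigma$ at $s$. For $h=\log g_W$ we get $ph'=-\operatorname{tr}T$ and
$$ph''=-\tfrac12\operatorname{tr}(\Gamma''-\Gamma'^2)=-\rho-3\sigma+2|T|^2\le-\rho-\sigma. \tag{6}$$
Therefore $p\,g_W''/g_W=ph''+ph'^2\le-\rho$, which proves (a).

If $g_W$ is constant and $\rho\ge0$, then (6) gives $\sigma=0$ at every time. So every $Z_v$ with $v\in W$ is parallel, and Lemma 2 gives (c). $\square$

## 5. Proof of Theorem C

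Fix an invariant metric with $\sec\ge0$.

### The normal geodesic

We use the standard structure of cohomogeneity one manifolds [GWZ, §1], [Z, §1]. There is a unit speed geodesic $c:\mathbb R\to M$ orthogonal to all orbits, which meets the singular orbits exactly at the times in $L\mathbb Z$ for some $L>0$. Its isotropy groups at $0$, on $(0,L)$ and at $L$ are $K^-$, $H$ and $\nu K^+\nu^{-1}$, where $\nu$ lies in the identity component of the normalizer of $H$. Here that component is the torus $\{(e^{i\alpha},e^{i\beta})\}$, which contains $K^-$. Replacing $c$ by $\nu^{-1}c$, we may assume $\nu=1$.

Give $\mathfrak g=\operatorname{Im}\mathbb H\oplus\operatorname{Im}\mathbb H$ its standard inner product, and identify it isometrically with $E$. Let $X^*$ be the Killing field of $X\in\mathfrak g$, and put $A_tX=X^*(c(t))$. These are Jacobi fields orthogonal to $c$, and the Killing equation gives
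$$\langle\nabla_{\dot c}X^*,Y^*\rangle-\langle X^*,\nabla_{\dot c}Y^*\rangle=\langle[X^*,Y^*],\dot c\rangle=0.$$
Since $H$ is finite, $A$ is a Lagrange tensor. Its kernel at $t$ is the isotropy algebra $\mathfrak g_t$.

At a singular time, the isotropy circle $\kappa_\theta$, $\theta\in\mathbb R/2\pi\mathbb Z$, rotates the suitably oriented normal plane of the orbit through $m\theta$. Here $m$ is the order of the circle's intersection with $H$. Thus $m=4$ for $K^-$ and $m=2$ for $K^+$.

The elements acting as half turns are therefore
$$w_-=(\pm e^{i\pi/4},\pm e^{i\pi/4}),\qquad w_+=(\pm j,\pm1),$$
with signs that will not matter. They satisfy $w_-c(t)=c(-t)$ and $w_+c(t)=c(2L-t)$. Conjugating $\mathfrak g_L$ by $w_-$ and then by $w_+$ gives the second line of
$$\begin{aligned}
\mathfrak g_0&=\mathbb R(p_-i,q_-i),&\mathfrak g_L&=\mathbb R(p_+j,q_+j),\\
\mathfrak g_{-L}&=\mathbb R(p_+k,q_+k),&\mathfrak g_{3L}&=\mathbb R(-p_+k,q_+k).
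\end{aligned}\tag{7}$$

### Critical points

At a singular time $s$, the *weights of $v$* are the integer frequencies that occur in the Fourier expansion of $\theta\mapsto\operatorname{Ad}_{\kappa_\theta}v$.

**Lemma 3.** Let $0\ne v\perp\mathfrak g_s$. If $m$ is not a sum of two, possibly equal, weights of $v$, then $g_v'(s)=0$.

*Proof.* For $y\perp\mathfrak g_s$, let $y^\sharp$ be the unique vector tangent to the orbit at $c(s)$ with $\langle y^\sharp,Y^*\rangle=\langle y,Y\rangle$ for all $Y\in\mathfrak g$. Put $B(y)=\mathrm{II}(y^\sharp,y^\sharp)$, where $\mathrm{II}$ is the second fundamental form of the orbit.

Let $X^*$ be the mirror of $Z=Z_v$ at $s$. Then $Z(s)=X^*(c(s))$ is tangent to the orbit, so it equals $v^\sharp$. By (3) and the Killing equation, at $s$ we have
$$\langle Z,Z'\rangle=-\langle X^*,\nabla_{\dot c}X^*\rangle=\langle\nabla_{X^*}X^*,\dot c\rangle=\langle B(v),\dot c\rangle.$$

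Since $B$ is quadratic, the frequencies of $B(\operatorname{Ad}_{\kappa_\theta}v)$ are sums of two weights of $v$. Since $B$ is equivariant, this vector is $B(v)$ rotated through $m\theta$, so it has only the frequencies $\pm m$. The set of weights is symmetric under negation, so the hypothesis forces $B(v)=0$. $\square$

### Three vectors

Suppose that neither (i) nor (ii) holds. Then at least one row of the following table applies.

| Case | $v$ | $[a,b]$ | Weights and $m$ at $a$ | Weights and $m$ at $b$ |
|---|---|---|---|---|
| $p_-\ne1$ | $(k,0)$ | $[0,L]$ | $\pm2p_-$; $m=4$ | $\pm2p_+$; $m=2$ |
| $q_+\ne0$, $q_-\ne1$ | $(0,k)$ | $[0,L]$ | $\pm2q_-$; $m=4$ | $\pm2q_+$; $m=2$ |
| $q_+\ne0$, both $p_+\pm q_+\notin\{1,-1\}$ | $(q_+k,-p_+k)$ | $[-L,L]$ | $0$; $m=2$ | $\pm2p_+,\pm2q_+$; $m=2$ |

In each row, (7) shows that $v\perp\mathfrak g_t$ for all $t\in[a,b]$, but $v\not\perp\mathfrak g_{3L}$. At neither endpoint is $m$ a sum of two weights. (Recall that $p_-,q_-\ne-1$.)

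By Theorem A and Lemma 3, $g_v$ is concave on $[a,b]$ with zero derivative at both ends. It is therefore constant there. So on $[a,b]$, the field $Z_v$ is parallel and equals some $X^*$.

The Jacobi field $X^*$ is not parallel along all of $c$. If it were, (1) would give
$$\langle X^*,Y^*\rangle'=2\langle\nabla_{\dot c}X^*,Y^*\rangle=0$$
for every $Y\in\mathfrak g$. The identity $\langle X^*,Y^*\rangle=\langle v,Y\rangle$ would then extend from $[a,b]$ to $\mathbb R$. At $3L$ it would give $v\perp\mathfrak g_{3L}$, a contradiction.

We have found a nonzero normal Jacobi field that is parallel on an interval but not everywhere. The metric is not analytic, since Jacobi fields of an analytic metric are analytic. It is not positively curved, since $RX^*=0$ on $[a,b]$. $\square$

## 6. Exception (ii) is necessary

This section is not used in the proofs above.

**Proposition 4.** For every $r\equiv1\pmod4$, the manifold $Q_{(1,r),(1,0)}$ has an invariant analytic metric with $\sec\ge0$.

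*Proof.* Write $\iota$ for the imaginary unit of $\mathbb C$, and let $S^5$ be the unit sphere of $\mathbb C\otimes_{\mathbb R}\operatorname{Im}\mathbb H$. The circle acts isometrically on the product of round spheres $S^5\times S^3$ by
$$(z,u)\mapsto(e^{-2\iota\phi}z,\;ue^{ir\phi}).$$
The action is free because $r$ is odd. The quotient metric is analytic, and it has $\sec\ge0$ by O'Neill's formula. The group $G$ acts isometrically on the quotient by $(a,b)[z,u]=[aza^{-1},bu]$.

Let $z\cdot z$ be the complex bilinear square. Multiplying $z$ by a phase to make $z\cdot z\ge0$, we see that each orbit contains exactly one of the points
$$[z_t,1],\qquad z_t=\cos t\,j+\iota\sin t\,k,\qquad 0\le t\le\pi/4.$$
These points form a normal geodesic. The pair $(a,b)$ fixes $[z_t,1]$ exactly when
$$az_ta^{-1}=e^{-2\iota\phi}z_t\quad\text{and}\quad b=e^{ir\phi}\quad\text{for some }\phi.$$

For $t<\pi/4$ we have $z_t\cdot z_t=\cos2t\neq0$, which forces $e^{-2\iota\phi}=\pm1$. So either $a$ fixes $z_t$ and $b=\pm1$, or $a$ negates $z_t$ and $b=\pm i$. The isotropy group is therefore $H$ for $0<t<\pi/4$, and $\{(e^{j\theta},1)\}H$ for $t=0$.

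At $t=\pi/4$, conjugation by $e^{i\phi}$ multiplies $j+\iota k$ by $e^{-2\iota\phi}$. The isotropy group is thus
$$\{(\pm e^{i\phi},e^{ir\phi})\}=\{(e^{i\phi},e^{ir\phi})\}H.$$
This is the group diagram of $Q_{(1,r),(1,0)}$. $\square$

For $r\ne1$ these $G$-manifolds are not of type $Q_\ell$. Even up to signs and order, the pair $(1,r)$ is neither $(1,1)$ nor $(\ell,\ell+1)$.
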